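# Right processes for Fokker–Planck equations: uniqueness alone, or ellipticity alone, is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznea, Cîmpean and Röckner have associated a right process with a given probability solution of a Fokker–Planck equation. They assume restricted uniqueness, local ellipticity, a locally square integrable drift, Sobolev regularity of the diffusion matrix and of the square root of the density, and continuity in total variation at time zero. We prove that, once explosion is excluded, a right process exists whenever the solution contains no pairs of flows that start from the same point and immediately become singular to each other. It follows that restricted uniqueness alone suffices, for degenerate Borel coefficients and measure-valued solutions. This hypothesis is also necessary for the full conclusion. Alternatively, local ellipticity and a locally square integrable drift suffice, without uniqueness. The unconditional statement is false: we give a counterexample with identity diffusion matrix, bounded density and drift in $L^p$ for every $p<2$. The results extend to nonlinear equations, including degenerate porous media equations.

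## 1. Introduction

Consider a curve $\mu=(\mu_t)_{t\ge0}$ of probability measures on $\mathbb R^d$ solving

$$\partial_t\mu_t=L_t^*\mu_t,\qquad L_tf=\langle b(t,\cdot),\nabla f\rangle+\tfrac12\operatorname{tr}\big(a(t,\cdot)D^2f\big),\tag{1.1}$$

and write $\bar\mu=\mu_t(dx)\,dt$. The superposition principle [Am, Fi, Tr, BRS] gives one solution of the martingale problem with marginals $\mu_t$. Potential theory needs a solution from every point of a large subset of space-time, with these solutions forming a right process. In particular it needs the strong Markov property.

The closest earlier result is due to Beznea, Cîmpean and Röckner [BCR, Theorems 2.12 and 2.15], who address a question of Trevisan [Tr]. Using generalized Dirichlet forms, they construct such a process when $\mu_t=u(t,x)\,dx$ and all of the following hold:

- $a$ is locally bounded and locally uniformly elliptic, and $b\in L^2_{\rm loc}(\bar\mu)$;
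- $\partial_ja_{ij}\in L^2_{\rm loc}(\bar\mu)$, $u$ is locally bounded, and $\sqrt u$ is locally in $L^2_tH^1_x$;
- $\mu$ and sufficiently many other solutions are continuous in total variation at $t=0$;
- solutions dominated by a multiple of $\mu$ are unique (*restricted uniqueness*).

Their uniqueness hypothesis contains a non-explosion condition, called $\mathbf H_{\le\mu}$ below. This condition also follows from the usual integrability assumption of the superposition principle. Under $\mathbf H_{\le\mu}$ we obtain the following.

- *A right process exists if $\mu$ has no fork* (Theorem 2.5). A fork is a family of pairs of solutions, dominated by $\mu$, which have a common starting point and separate instantly.
- *Restricted uniqueness alone suffices* (Theorem 2.6). The first three groups of assumptions, and the existence of densities, can be removed. The resulting statement is an equivalence.
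- *The first group of assumptions alone also suffices* (Theorem 2.7).
- *Some hypothesis is needed, and the exponent $2$ for the drift is optimal* (Theorem 2.8).

We do not claim that the absence of forks is necessary. Moreover, our counterexample concerns right-continuous filtrations, as right processes require. We do not decide whether a superposition can always be chosen strong Markov for the smaller, unaugmented natural filtration.

The proof of Theorem 2.5 has three parts.

I. We select a superposition that is Markov at almost every deterministic time.

II. We show that a superposition extends to a right process exactly when two copies of it, however they are coupled, never meet while predicting different futures.

III. We show that such a meeting produces a fork.

**Other related work.** The link between extremality and the simple Markov property appears in [Bo] and, for Fokker–Planck equations, in [RR]. Krylov's method [Kr1; SV, Chapter 12] selects strong Markov families without prescribing their marginals; see [Kr3] for recent results with singular drifts. Diffusions with prescribed marginals, regular $a$ and drift of finite energy go back to [Ca, CL].

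Making a law Markov by repeated concatenation is studied in [BJ, Pi1, Pi2], and the minimality argument in part I is modelled on Ellis's lemma [El]. Part II combines Knight's prediction process [Kn] with Kellerer's duality theorem [Kel]. The regularization of transition kernels has a precedent in [Wa]. Instantaneous splitting serves as an obstruction to Markov properties in [PRS].

Section 2 contains the main results and the proofs of the positive ones. Section 3 gives the counterexample. Section 4 treats consequences and nonlinear equations. Section 5 states the classical tools, referred to as (T1)–(T6).

## 2. Right processes for linear Fokker–Planck equations

Let $Z=[0,\infty)\times\mathbb R^d$. The coefficients $b:Z\to\mathbb R^d$ and $a:Z\to\mathbb R^{d\times d}$ are Borel, and $a$ is symmetric and non-negative definite.

**Definition 2.1.** Let $0\le s<N\le\infty$. A Borel curve $(\nu_t)_{t\in[s,N)}$ of finite non-negative measures is a *solution* if, for all $t\in[s,N)$, $R>0$ and $f\in C_c^\infty(\mathbb R^d)$,

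$$\int_s^t\!\int_{|x|\le R}(|a|+|b|)\,d\nu_r\,dr<\infty,\qquad \nu_t(f)=\nu_s(f)+\int_s^t\nu_r(L_rf)\,dr.$$

We fix a probability solution $\mu$ on $[0,\infty)$. It is weakly continuous, as is every solution dominated by a multiple of it.

### 2.1 Superpositions and right realizations

Let $\Omega=C([0,\infty);\mathbb R^d)$, with coordinate process $Y$ and natural filtration $(\mathcal F^0_t)$. The space $\mathcal P(\Omega)$ carries the weak topology. Put $\vartheta_s\omega=\omega(\cdot\vee s)$. For $P\in\mathcal P(\Omega)$ write $P^t=P\circ Y_t^{-1}$ and $\bar P=P^t(dx)\,dt$.

The martingale problem from time $s$ requires that

$$f(Y_t)-\int_s^tL_rf(Y_r)\,dr,\qquad t\ge s,$$

be a martingale for each $f\in C_c^\infty(\mathbb R^d)$, and that the marginals satisfy the integrability condition of Definition 2.1.

Let $\mathcal M(s,x)$ be the set of its solutions with $Y_r=x$ for $r\le s$. Membership is determined by countably many Borel conditions, so $\{(z,P):P\in\mathcal M(z)\}$ is Borel. Let $\mathcal S$ be the set of *superpositions* of $\mu$, that is, of solutions $\eta$ from time $0$ with $\eta^t=\mu_t$ for all $t$.

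**Definition 2.2.** A *right realization* of $\mu$ is a conservative right process $X=(X_1,X_2)$ on a Borel set $E\subset Z$, with continuous paths and Borel transition function, such that:

- **(R1)** $\mu_s(\{x:(s,x)\in E\})=1$ for every $s\ge0$.
- **(R2)** Starting from any $(s,x)\in E$, we have $X_1(t)=s+t$, and the law $P_{s,x}$ of $t\mapsto X_2((t-s)^+)$ belongs to $\mathcal M(s,x)$.
- **(R3)** $\int P^t_{s,x}\,\mu_s(dx)=\mu_t$ for all $0\le s\le t$.

We say that $X$ *extends* the superposition $\int P_{0,x}\,\mu_0(dx)$.

Our non-explosion hypothesis is the following.

$\mathbf H_{\le\mu}$: The only solution $\nu$ on $[0,\infty)$ with $\nu_0=\mu_0$ and $\nu_t\le\mu_t$ for all $t$ is $\mu$.

**Remark 2.3.** The hypothesis $\mathbf H_{\le\mu}$ follows from the condition of [BRS],

$$\int_0^N\!\int\frac{|a|+|\langle b,x\rangle|}{1+|x|^2}\,d\mu_t\,dt<\infty\qquad(N>0).\tag{2.1}$$

Indeed, test the equation for $\nu$ with $\psi(|x|^2/R^2)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Letting $R\to\infty$ gives $\nu_t(\mathbb R^d)=1$.

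Some condition of this kind is needed. For $d=1$, $a=1$ and $b=-x+e^{x^2}$, the density $\pi^{-1/2}e^{-x^2}$ is a stationary solution, but the diffusion explodes.

### 2.2 The main results

**Definition 2.4.** A *fork* of $\mu$ is a non-zero finite Borel measure $\Theta(ds,dx,dP,dQ)$ on $Z\times\mathcal P(\Omega)^2$ such that:

- **(F1)** $P,Q\in\mathcal M(s,x)$, $\Theta$-a.e.
- **(F2)** $\int 1_{\{s\le t\}}(P^t+Q^t)\,d\Theta\le\mu_t$ for every $t\ge0$.
- **(F3)** $\displaystyle\lim_{\delta\downarrow0}\delta^{-1}(\bar P\wedge\bar Q)([s,s+\delta]\times\mathbb R^d)=0$, $\Theta$-a.e.

Here $\wedge$ is the minimum of two measures. Thus (F3) says that the average overlap of the marginals vanishes immediately after the start.

**Theorem 2.5.** *Assume $\mathbf H_{\le\mu}$. If $\mu$ has no fork, then $\mu$ has a right realization. Moreover, every superposition with the simple Markov property then extends to a right realization.*

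We give two conditions, each of which excludes forks.

$\mathbf H_{\rm ex}$: The only probability solution $\nu$ on $[0,\infty)$ with $\nu_0=\mu_0$ and $\nu_t\le2\mu_t$ for all $t$ is $\mu$.

$\mathbf H_{\rm ell}$: For each compact $C\subset Z$ there is $\lambda\in(0,1]$ with $\lambda I\le a\le\lambda^{-1}I$ on $C$, and $\int_C|b|^2\,d\bar\mu<\infty$.

The first condition says that $\mu$ is an extreme point of the set of probability solutions starting from $\mu_0$.

**Theorem 2.6 (Uniqueness alone).** *Assume $\mathbf H_{\le\mu}$. Then $\mathbf H_{\rm ex}$ holds if and only if $\mu$ has a right realization with the following additional property.*

- **(R4)** *Let $0\le s<N\le\infty$, and let $\nu$ be a probability solution on $[s,N)$ with $\nu_t\le c\mu_t$ for some constant $c$. Then $\nu_t=\int P^t_{s,x}\,\nu_s(dx)$. Furthermore, $\int P_{s,x}\,\nu_s(dx)$ gives the only solution of the martingale problem on $[s,N)$ that has initial law $\nu_s$ and marginals dominated by a multiple of $\mu$.*

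**Theorem 2.7 (Ellipticity alone).** *If $\mathbf H_{\le\mu}$ and $\mathbf H_{\rm ell}$ hold, then $\mu$ has a right realization.*

**Theorem 2.8 (Sharpness).** *Let $d\ge2$ and $a=I$. There are a Borel drift $b$ and a probability solution $\mu_t=u(t,x)\,dx$ such that:*

1. *$u$ is bounded, $t\mapsto\mu_t$ is continuous in total variation, and $\mathbf H_{\le\mu}$ holds;*
2. *$b\in L^p([0,N]\times\mathbb R^d;\bar\mu)$ for all $N>0$ and $1\le p<2$;*
3. *no superposition of $\mu$ is strong Markov for its usual augmented filtration. In particular, $\mu$ has no right realization.*

**Remark 2.9.** Both $\mathbf H_{\le\mu}$ and $\mathbf H_{\rm ex}$ are special cases, at initial time $0$, of the hypothesis $\mathbf H_{\lesssim u}$ of [BCR]. Theorem 2.6 therefore removes their hypotheses $\mathbf H^{\sqrt u}_{a,b}$ and $\mathbf H_0^{\sf TV}$. Time-dependent test functions in $C_c^2(Z)$ are covered by Itô's formula, and the $L^p$ semigroups are obtained in Corollary 4.1.

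### 2.3 Proofs of the main results

#### 2.3.1 Technical lemmas

**Lemma 2.10.** *Under $\mathbf H_{\le\mu}$, the set $\mathcal S$ is non-empty and compact.*

*Proof.* Let $\hat{\mathbb R}^d=\mathbb R^d\cup\{\infty\}$ be the one-point compactification. For $f\in C_c^\infty(\mathbb R^d)$, extend $f$ and $L_tf$ by $0$ at $\infty$. Define $\hat{\mathcal S}$ like $\mathcal S$, but using continuous paths in $\hat{\mathbb R}^d$.

Let $\eta\in\hat{\mathcal S}$ and let $\zeta$ be the hitting time of $\infty$. By optional stopping, $\nu_t=\eta(Y_t\in\cdot\,,\,t<\zeta)$ is a solution with $\nu_0=\mu_0$ and $\nu_t\le\mu_t$. Hence $\zeta=\infty$ a.s. Thus $\hat{\mathcal S}=\mathcal S$. The weak topologies agree, because $\Omega$ is a topological subspace of the larger path space.

*Compactness.* For $g\in L^1([0,N]\times\mathbb R^d;\bar\mu)$, $k>0$ and $\eta\in\hat{\mathcal S}$,

$$\mathbb E_\eta\sup_{s\le N-\delta}\int_s^{s+\delta}|g|(r,Y_r)\,dr\le k\delta+\int_0^N\!\int(|g|-k)^+\,d\mu_r\,dr.$$

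Apply this to $g=Lf$ and $g=\langle a\nabla f,\nabla f\rangle$, the densities of the drift and of the bracket of $f(Y)$. Aldous's criterion shows that the laws of $f(Y)$ are tight. Countably many such $f$ embed $\hat{\mathbb R}^d$ as a compact subset of $\mathbb R^{\mathbb N}$, so $\hat{\mathcal S}$ is tight.

The set $\hat{\mathcal S}$ is also closed. In the martingale identities, $Lf$ can be approximated in $L^1(\bar\mu)$ on bounded time intervals by bounded continuous functions, and the error is uniform in $\eta$.

*Existence.* Take a locally finite smooth partition of unity $(\chi_k)_{k\ge1}$ with compact supports $S_k$. Put $\Phi_k(x)=\chi_k(x)(1,x)\in\mathbb R^{d+1}$, and choose $c_k>0$ with

$$c_k\|\Phi_k\|_{C^2}\Big(1+\int_0^k\!\int_{S_k}(|a|+|b|)\,d\mu_t\,dt\Big)\le2^{-k}.$$

The map $\Phi=\sum_kc_k\Phi_k$, with $\Phi(\infty)=0$, embeds $\hat{\mathbb R}^d$ in $\mathbb R^{d+1}$.

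For $g\in C_c^\infty(\mathbb R^{d+1})$, test (1.1) with $g(\sum_{k\le n}c_k\Phi_k)-g(0)$ and let $n\to\infty$. By dominated convergence, $\mu_t\circ\Phi^{-1}$ solves the Fokker–Planck equation with drift $(L\Phi)\circ\Phi^{-1}$ and diffusion matrix $(D\Phi\,a\,D\Phi^{\mathsf T})\circ\Phi^{-1}$, both set to zero outside $\Phi(\mathbb R^d)$. These coefficients are integrable on bounded time intervals.

Apply (T1) on each $[n,n+1]$ and concatenate. The resulting paths lie in the closed set $\Phi(\hat{\mathbb R}^d)$. Every $f\in C_c^\infty(\mathbb R^d)$ equals $g\circ\Phi$ for $g(y_0,y)=\psi(y_0)f(y/y_0)$ and a suitable $\psi\in C_c^\infty((0,\infty))$. Pulling back by $\Phi$ therefore gives an element of $\hat{\mathcal S}$. ∎

Call $\eta$ *Markov at $r$* if $\mathbb E_\eta[g(Y_T)\mid\mathcal F^0_r]=\mathbb E_\eta[g(Y_T)\mid Y_r]$ for all $T\ge r$ and all bounded Borel $g$.

**Lemma 2.11.** *Under $\mathbf H_{\le\mu}$, some $\eta\in\mathcal S$ is Markov at Lebesgue-almost every time.*

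*Proof.* For $\eta,\xi\in\mathcal S$, let $\eta\otimes_s\xi\in\mathcal S$ be the law that follows $\eta$ until time $s$ and then follows $\xi(\cdot\mid Y_s)$. If $G$ and $F$ are bounded continuous functions of the path before and after $s$, respectively, then

$$(\eta\otimes_s\xi)(GF)=\int\mathbb E_\eta[G\mid Y_s=x]\;\mathbb E_\xi[F\mid Y_s=x]\;\mu_s(dx).$$

Approximate either factor in $L^1(\mu_s)$ by bounded continuous functions. Since $\mathcal S$ is compact and these products determine a law, $\otimes_s$ is continuous in each argument separately.

By Zorn's lemma there is a minimal non-empty compact set $\mathcal C\subset\mathcal S$ that is stable under all the operations $\otimes_s$.

A *test* is a pair $j=(g,T)$ with $g$ bounded and Borel. Put

$$\phi^j_r(\eta)=\big\|\mathbb E_\eta[g(Y_T)\mid\mathcal F^0_r]\big\|^2_{L^2(\eta)},\qquad \psi^j_r(\eta)=\big\|\mathbb E_\eta[g(Y_T)\mid Y_r]\big\|^2_{L^2(\eta)},$$

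and $d^j_r=1_{\{r<T\}}(\phi^j_r-\psi^j_r)\ge0$. The function $\phi^j_r$ is non-decreasing in $r$. The definition of concatenation and Jensen's inequality give

$$\begin{aligned}
d^j_r(\eta\otimes_s\xi)&\le d^j_r(\xi)&&(r\ge s),\\
d^j_r(\eta\otimes_s\xi)&=d^{j'}_r(\eta)&&(r<s),\\
\phi^j_s(\eta\otimes_s\eta)&=\phi^j_s(\eta)-d^j_s(\eta).
\end{aligned}\tag{2.2}$$

Here $j'=j$ if $T\le s$, and $j'=(\mathbb E_\xi[g(Y_T)\mid Y_s=\cdot\,],s)$ otherwise. For a finite list $J$ of tests, let $\phi^J$ and $d^J$ be the corresponding sums, and put

$$\Delta^J(\eta)=\int_0^\infty d^J_r(\eta)\,dr,\qquad \mathcal A(J,\varepsilon)=\{\eta\in\mathcal C:\Delta^J(\eta)<\varepsilon\}.$$

**Step 1.** *Every $\mathcal A(J,\varepsilon)$ is non-empty.*

Let $C=\sum_{(g,T)\in J}\|g\|_\infty^2$, let $r_0$ be the largest time in $J$, and take $\eta_0\in\mathcal C$ and $\delta>0$. Given $r_{k-1}$ and $\eta_{k-1}$, put

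$$B_k=\{r<r_{k-1}:d^J_r(\eta_{k-1})>\delta\}.$$

Stop if $B_k$ is empty. Otherwise choose $r_k\in B_k$ with $r_k>\sup B_k-\delta^2$, and set $\eta_k=\eta_{k-1}\otimes_{r_k}\eta_{k-1}$.

By (2.2), $\phi^J_{r_k}(\eta_k)\le\phi^J_{r_{k-1}}(\eta_{k-1})-\delta$. The procedure therefore stops after $n\le C/\delta$ steps. The first line of (2.2) shows that $d^J_r(\eta_n)\le\delta$ outside $\bigcup_{k=1}^n[r_k,r_k+\delta^2]$. Hence $\Delta^J(\eta_n)\le(r_0+C^2)\delta$, which is less than $\varepsilon$ for small $\delta$.

**Step 2.** *Every $\mathcal A(J,\varepsilon)$ is dense in $\mathcal C$.*

These sets are directed downwards, so $\mathcal L=\bigcap_{J,\varepsilon}\overline{\mathcal A(J,\varepsilon)}$ is non-empty and compact. Let $\eta,\xi\in\mathcal L$, let $U$ be an open neighbourhood of $\eta\otimes_s\xi$, and fix $J$ and $\varepsilon$.

First choose $\xi'\in\mathcal A(J,\varepsilon/2)$ with $\eta\otimes_s\xi'\in U$. Form the list $J'$ from $J$ and $\xi'$ as in (2.2). Then choose $\eta'\in\mathcal A(J',\varepsilon/2)$ with $\eta'\otimes_s\xi'\in U$. By (2.2), $\eta'\otimes_s\xi'\in\mathcal A(J,\varepsilon)$. Thus $\mathcal L$ is stable under concatenation, and minimality gives $\mathcal L=\mathcal C$.

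**Step 3.** We have $\phi^j_r(\eta)=\sup_G\mathbb E_\eta[2Gg(Y_T)-G^2]$, where $G$ ranges over bounded continuous $\mathcal F^0_r$-measurable functions. The same formula holds for $\psi^j_r$, with $G$ a function of $Y_r$.

If $g$ is continuous, Fatou's lemma now shows that $\Delta^j$ is a difference of two bounded lower semicontinuous functions on $\mathcal C$. It is therefore continuous at every point of a dense $G_\delta$ set. By Step 2 it vanishes at these points.

Intersect these sets over rational $T$ and over $g$ in a countable dense subset of $C_0(\mathbb R^d)$. By path continuity and a monotone class argument, any law in the intersection is Markov at almost every time. ∎

**The prediction process.** Fix $\eta\in\mathcal S$, write $\mathbb E=\mathbb E_\eta$, and let $(\mathcal G_t)$ be the usual augmentation of $(\mathcal F^0_t)$. There is an adapted, right-continuous, jointly Borel process $K$ with values in $\mathcal P(\Omega)$ such that, for every stopping time $\tau$,

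$$K_\tau=\eta(\vartheta_\tau Y\in\cdot\mid\mathcal G_\tau)\quad\text{on }\{\tau<\infty\}.\tag{2.3}$$

This is a form of the process in [Kn]. To construct it, embed $\Omega$ topologically as a Borel subset of a compact metric space $\Omega^*$. Regularizing countably many martingales gives a right-continuous $\mathcal P(\Omega^*)$-valued version $\Pi_t$ of the conditional law of $Y$ given $\mathcal G_t$. By optional stopping and (T2), a.s. $\Pi_t(\Omega)=1$ for all $t$. Put $K_t=\Pi_t\circ\vartheta_t^{-1}$, and take $K$ constant on a Borel exceptional null set.

By (T2), we may use the following principle.

**(S)** If $W\subset Z\times\mathcal P(\Omega)$ is Borel and $(\tau,Y_\tau,K_\tau)\in W$ a.s. for each bounded stopping time $\tau$, then a.s. $(t,Y_t,K_t)\in W$ for all $t$.

For example, apply optional stopping to the countably many conditions defining $\mathcal M$. Then (S) gives

$$K_t\in\mathcal M(t,Y_t)\quad\text{for all }t,\text{ a.s.}\tag{2.4}$$

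Consider the pairs of paths that meet with different predictions:

$$\mathcal R=\{(\omega,\omega'):\ \omega(t)=\omega'(t)\text{ and }K_t(\omega)\ne K_t(\omega')\text{ for some }t\ge0\}.$$

For a fixed pair, $\{t:K_t(\omega)\ne K_t(\omega')\}$ contains a right neighbourhood of each of its points, so it is a countable union of intervals. The set of times in the definition of $\mathcal R$ is therefore $\sigma$-compact. By (T4a), $\mathcal R$ is Borel, and such a time $\rho(\omega,\omega')$ can be chosen as a Borel function on $\mathcal R$.

**Proposition 2.12.** *A superposition $\eta$ extends to a right realization if and only if $\gamma(\mathcal R)=0$ for every coupling $\gamma$ of $\eta$ with itself.*

*Proof.* If $\eta$ extends, the strong Markov property and (S) give

$$K_t=P_{t,Y_t}\quad\text{for all }t,\text{ a.s.}\tag{2.5}$$

Hence $\gamma(\mathcal R)=0$ for every coupling. We prove the converse in four steps.

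**Step 1.** *There is a Borel map $z\mapsto P_z$ on $Z$ satisfying (2.5).*

By (T5), there is a Borel set $\Omega_0$ of full measure with $\mathcal R\cap(\Omega_0\times\Omega_0)=\emptyset$. The analytic set

$$\{(t,\omega(t),K_t(\omega)):t\ge0,\ \omega\in\Omega_0\}$$

is thus the graph of a map on a subset of $Z$. The preimages of a Borel set and of its complement are disjoint analytic sets. By (T4b), the map is measurable for the trace Borel $\sigma$-algebra, and it extends to a Borel map on $Z$.

Call $D\subset Z$ *$\eta$-polar* if a.s. $(t,Y_t)\notin D$ for all $t\ge0$.

**Step 2.** *Let $H\subset[0,\infty)\times\Omega$ be analytic, with sections $H_s$. Suppose that a.s. $(t,\vartheta_tY)\notin H$ for all $t$. Then*

$$D=\{(s,x):P_{s,x}(H_s)>0\}$$

*is contained in a Borel $\eta$-polar set.*

The set $D$ is analytic by (T4d). Let $D'\subset D$ be Borel, and let $\tau$ be a stopping time with $(\tau,Y_\tau)\in D'$ on $\{\tau<\infty\}$. By (2.3) and (2.5),

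$$0=\eta\big(\tau<\infty,\ (\tau,\vartheta_\tau Y)\in H\big)=\mathbb E\big[P_{\tau,Y_\tau}(H_\tau);\ \tau<\infty\big].$$

So $\tau=\infty$ a.s., and $D'$ is $\eta$-polar by (T2).

Suppose that the analytic set of paths meeting $D$ had positive probability. By (T4c), we could select on this set a universally measurable time $\sigma$ with $(\sigma,Y_\sigma)\in D$. The law of this point would be carried by a Borel subset of $D$, which is impossible by the preceding paragraph.

Hence the paths in some Borel set $\Omega_1$ of full measure avoid $D$. Use (T4b) to separate $D$ from the analytic set $\{(t,\omega(t)):t\ge0,\ \omega\in\Omega_1\}$. The separating Borel set is $\eta$-polar.

**Step 3.** *There is a Borel $\eta$-polar set $D_0$ such that, for $z=(s,x)\notin D_0$:*

- (a) *$P_z\in\mathcal M(z)$;*
- (b) *$P_z(\vartheta_qY\in\cdot\mid\mathcal F^0_q)=P_{q,Y_q}$ for every rational $q\ge s$;*
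- (c) *$t\mapsto P_{t,Y_t}$ is right-continuous on $[s,\infty)$, $P_z$-a.s.*

Property (a) follows from (2.4) and (2.5). Property (b) amounts to countably many Borel conditions of the form

$$P_z\big[G\,(F\circ\vartheta_q-P_{q,Y_q}(F))\big]=0\qquad\text{if }s\le q,$$

where $F,G$ are bounded and $G$ is $\mathcal F^0_q$-measurable. At $z=(\tau,Y_\tau)$, on $\{\tau\le q\}$, the left side equals

$$\mathbb E\big[G(\vartheta_\tau Y)\,(F(\vartheta_qY)-K_q(F))\mid\mathcal G_\tau\big].$$

This vanishes, as one sees by conditioning first on $\mathcal G_q$. So (S) applies.

For (c), use Step 2 with the set $H$ of pairs $(s,w)$ for which $t\mapsto P_{t,w(t)}$ fails to be right-continuous on $[s,\infty)$. Failure is witnessed by a time and a sequence converging to it, so $H$ is analytic. The hypothesis of Step 2 holds by (2.5).

**Step 4.** *Construction of the process.*

Given a Borel $\eta$-polar set $D_n$, apply Step 2 to

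$$H=\{(s,w):(t,w(t))\in D_n\text{ for some }t\ge s\}.$$

We obtain a Borel $\eta$-polar set $D_{n+1}\supset D_n$ such that, for $z\notin D_{n+1}$, the process under $P_z$ a.s. avoids $D_n$ from its starting time on. Put $E=Z\setminus\bigcup_nD_n$. From every point of $E$, the process stays in $E$.

Let $z=(s,x)\in E$ and let $\sigma\ge s$ be a finite $(\mathcal F^0_{t+})$-stopping time. Take its dyadic approximations $\sigma_n>\sigma$, with $\sigma_n\downarrow\sigma$. For $B\in\mathcal F^0_{\sigma+}$ and $F\in C_b(\Omega)$, property (b) gives

$$P_z[F(\vartheta_{\sigma_n}Y);B]=P_z[P_{\sigma_n,Y_{\sigma_n}}(F);B].$$

By (c) we may pass to the limit. This proves the strong Markov property.

The laws of $X(t)=(s+t,Y_{s+t})$ under $P_{s,x}$, $(s,x)\in E$, now define a conservative right process on the canonical space of continuous $E$-valued paths, by (T6). Property (R1) holds because $Z\setminus E$ is $\eta$-polar, and (R2) follows from (a). Taking expectations in (2.5) at time $s$ gives (R3). At $s=0$ it gives $\eta=\int P_{0,x}\,\mu_0(dx)$. ∎

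#### 2.3.2 Proof of Theorem 2.5

Let $\eta\in\mathcal S$ be Markov at almost every time. Such a law exists by Lemma 2.11. We verify the condition of Proposition 2.12.

**Step 1.** *Different predictions at the same point separate instantly.*

Iterate the Markov identity over the dense set of times at which it holds. At each such time $r$, the conditional law of $\vartheta_rY$ given $\mathcal F^0_r$ then depends only on $Y_r$.

Moreover, $\mathcal G_r$ and $\mathcal F^0_r$ agree up to null sets for all but countably many $r$. Indeed, the spaces $L^2(\mathcal G_r)\ominus L^2(\mathcal F^0_r)$ are mutually orthogonal in a separable Hilbert space.

Let $k:Z\to\mathcal P(\Omega)$ be a Borel conditional law of $\vartheta_rY$ given $(r,Y_r)$ under $e^{-r}dr\otimes\eta$. It follows that, almost surely,

$$K_r=k(r,Y_r)\quad\text{for almost every }r.\tag{2.6}$$

Fix a bounded metric $\varrho$ for $\mathcal P(\Omega)$. Let $W$ be the Borel set of triples $(s,x,P)$ with $P\in\mathcal M(s,x)$ and

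$$\lim_{\delta\downarrow0}\frac1\delta\int_{[s,s+\delta]\times\mathbb R^d}\varrho(k,P)\,d\bar P=0.\tag{2.7}$$

It is equivalent to take this limit along $\delta=1/n$.

For a bounded stopping time $\tau$, (2.6) and the right-continuity of $K$ give

$$n\int_\tau^{\tau+1/n}\varrho(k(r,Y_r),K_\tau)\,dr\longrightarrow0\quad\text{a.s.}$$

Condition on $\mathcal G_\tau$ and use conditional dominated convergence. By (2.3) and (2.4), we get $(\tau,Y_\tau,K_\tau)\in W$ a.s. By (S),

$$(t,Y_t,K_t)\in W\quad\text{for all }t,\text{ a.s.}\tag{2.8}$$

Now let $(s,x,P),(s,x,Q)\in W$ with $P\ne Q$, and put $I_\delta=[s,s+\delta]\times\mathbb R^d$. The triangle inequality yields

$$\varrho(P,Q)\,(\bar P\wedge\bar Q)(I_\delta)\le\int_{I_\delta}\varrho(k,P)\,d\bar P+\int_{I_\delta}\varrho(k,Q)\,d\bar Q=o(\delta).$$

So this pair satisfies the condition in (F3).

**Step 2.** *A coupling that charges $\mathcal R$ produces a fork.*

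Suppose that $\gamma(\mathcal R)>0$. The image of $\gamma|_{\mathcal R}$ under $(\omega,\omega')\mapsto(\rho,\omega)$ charges no evanescent set. By (T3), there is an adapted integrable increasing process $A$ such that

$$\int_{\mathcal R}H_\rho(\omega)\,d\gamma=\mathbb E\int_{[0,\infty)}H_s\,dA_s$$

for all optional $H\ge0$. Define $A'$ in the same way using $\omega'$. For some $n\ge1$, the set

$$\mathcal R_n=\{(\omega,\omega')\in\mathcal R:\ A_\rho(\omega)\le n,\ A'_\rho(\omega')\le n\}$$

has positive $\gamma$-measure. Let $\Theta$ be the image of $(2n)^{-1}\gamma|_{\mathcal R_n}$ under

$$(\omega,\omega')\mapsto\big(\rho,\omega(\rho),K_\rho(\omega),K_\rho(\omega')\big).$$

Both marginals of $\gamma$ equal $\eta$. Hence (F1) and (F3) follow from (2.8) and Step 1.

To check (F2), fix $t$ and a Borel set $B\subset\mathbb R^d$. On $[0,t]$, the process $K^t_s(B)=K_s(Y_t\in B)$ is the optional projection of $1_B(Y_t)$. Therefore

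$$\begin{aligned}
\int_{\mathcal R_n}1_{\{\rho\le t\}}K^t_\rho(\omega)(B)\,d\gamma
&\le\mathbb E\int_{[0,t]}K^t_s(B)\,1_{\{A_s\le n\}}\,dA_s\\
&=\mathbb E\Big[1_B(Y_t)\int_{[0,t]}1_{\{A_s\le n\}}\,dA_s\Big]\le n\,\mu_t(B).
\end{aligned}$$

The same bound holds for $\omega'$. Thus $\Theta$ is a fork, contrary to the assumption. Proposition 2.12 completes the proof. ∎

#### 2.3.3 Proof of Theorem 2.6

**Step 1.** *$\mathbf H_{\rm ex}$ excludes forks.*

Suppose that $\Theta$ is a fork. For a Borel set $B\subset Z\times\mathcal P(\Omega)^2$, put

$$w_t=\int_B1_{\{s\le t\}}(P^t-Q^t)\,d\Theta.$$

Then $w_t(\mathbb R^d)=0$, and $|w_t|\le\mu_t$ by (F2). Since $P^s=Q^s=\delta_x$, we have $w_0=0$, and (F1) and Fubini's theorem give

$$w_t(f)=\int_0^tw_r(L_rf)\,dr.$$

So $\mu+w$ is a probability solution starting from $\mu_0$ and dominated by $2\mu$. Hence $w=0$.

As $B$ is arbitrary, countably many choices of $t$ and $f$, together with continuity in $t$, show that $\Theta$-a.e. $P^t=Q^t$ for all $t\ge s$. This contradicts (F3). Theorem 2.5 now gives a right realization.

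**Step 2.** *Proof of (R4).*

Let $\nu$ be as in (R4) and fix $T\in(s,N)$. For $t>T$, redefine $\nu_t=\int P^t_{T,x}\,\nu_T(dx)$. Also put $\tilde\nu_t=\int P^t_{s,x}\,\nu_s(dx)$.

By (R1)–(R3), both curves are probability solutions on $[s,\infty)$ dominated by $c\mu$, and they agree at time $s$. Apply $\mathbf H_{\rm ex}$ to

$$\mu_t+c^{-1}1_{\{t\ge s\}}(\nu_t-\tilde\nu_t).$$

This gives $\nu=\tilde\nu$ on $[s,T]$, and $T$ was arbitrary.

Next, let $\xi$ solve the martingale problem on $[s,N)$ with dominated marginals. Let $G$ be an event of positive probability determined by the path up to time $r$. The marginals of $\xi(\cdot\mid G)$ on $[r,N)$ form a dominated probability solution. By what we have just proved, the conditional law of $Y_t$ given the past up to $r$ is $P^t_{r,Y_r}$. This determines $\xi$ from its initial law.

Conversely, (R3) and (R4) with $s=0$ imply $\mathbf H_{\rm ex}$. ∎

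#### 2.3.4 Proof of Theorem 2.7

Suppose that $\Theta$ is a fork. By (F2) and $\mathbf H_{\rm ell}$, there is a point $(s,x,P,Q)$ satisfying the conditions in (F1) and (F3) such that

$$\int_s^{s+1}1_{\{|Y_r-x|\le1\}}\,|b(r,Y_r)|^2\,dr<\infty$$

almost surely under both $P$ and $Q$. Let $\lambda$ be the ellipticity constant on $[s,s+1]\times\bar B(x,1)$.

Let $\sigma$ be the first time $t\ge s$ at which $t=s+1$, or $|Y_t-x|=1$, or $\int_s^t|b|^2dr=1$. Then $\sigma>s$ a.s. Under $P$, the process

$$N_t=Y_{t\wedge\sigma}-x-\int_s^{t\wedge\sigma}b(r,Y_r)\,dr$$

is a martingale with bracket $\int_s^{t\wedge\sigma}a\,dr$.

Let $D$ be the stochastic exponential of $-\int_s^\cdot\langle a^{-1}b,dN\rangle$. Novikov's condition holds, so $\tilde P=D_\sigma P$ is a probability measure. Under $\tilde P$, continue $t\mapsto Y_{s+t}-x$ after time $\sigma-s$ by an independent Brownian motion. By Girsanov's theorem, the result is a $\lambda$-martingale in the sense of Section 5.2.

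Put $C_\delta=(s,x)+[\delta,2\delta)\times[0,\sqrt\delta)^d$. Let $\Gamma\subset C_\delta$ be Borel with $|\Gamma|\ge|C_\delta|/2$. Lemma 5.1 and scaling give

$$\kappa\delta\le\bar P(\Gamma)+\delta\Big(\mathbb E_P|D_{s+2\delta}-1|+\tilde P(\sigma<s+2\delta)\Big).$$

The term in parentheses tends to $0$ as $\delta\downarrow0$. Thus $\bar P(\Gamma)\ge\kappa\delta/2$ for all small $\delta$, uniformly in $\Gamma$. The same holds for $Q$.

By the Hahn decomposition, there is a Borel set $\Gamma\subset C_\delta$ with

$$(\bar P\wedge\bar Q)(C_\delta)=\bar P(\Gamma)+\bar Q(C_\delta\setminus\Gamma).$$

One of these two sets has at least half the measure of $C_\delta$. The right side is therefore at least $\kappa\delta/2$, contradicting (F3). So there is no fork, and Theorem 2.5 applies. ∎

## 3. Construction of a solution without a right realization

*Proof of Theorem 2.8.* We take $d=2$. In higher dimensions, append independent Brownian coordinates with a standard Gaussian initial law, and apply the argument below to the first two coordinates.

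**Step 1.** *The equation.*

Let $T$ be uniform on $[0,1]$, let $\epsilon$ be a fair random sign, and let $R^1,\dots,R^4$ be three-dimensional Bessel processes started at $0$, all independent. Put

$$V_t=\begin{cases}(-R^1_{T-t},\,R^2_{T-t}),&t\le T,\\ \epsilon\,(R^3_{t-T},\,R^4_{t-T}),&t\ge T.\end{cases}$$

Thus $V$ reaches the origin through one quadrant and leaves through one of the quadrants $O_\pm=\pm(0,\infty)^2$.

Given $(T,\epsilon)$, it is an Itô process with unit diffusion matrix. Before $T$ its coordinates are, up to sign, Bessel bridges to $0$. Its drift is

$$\beta^i_t=\frac1{V^i_t}-1_{\{t<T\}}\frac{V^i_t}{T-t}.$$

By scaling, $\mathbb E[|\beta_t|^p\mid T]\le C_p|t-T|^{-p/2}$ for $1\le p<2$.

Let $\mu_t$ be the law of $V_t$, and let $b(t,x)$ be a Borel version of $\mathbb E[\beta_t\mid V_t=x]$. We may take $b=(1/x_1,1/x_2)$ on $O_+\cup O_-$. Itô's formula shows that $\mu$ solves (1.1). Jensen's inequality gives assertion 2. In particular (2.1) holds, and hence so does $\mathbf H_{\le\mu}$.

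The density of $(R^1_r,R^2_r)$ is $p_r(x)=\frac2\pi x_1^2x_2^2\,r^{-3}e^{-|x|^2/(2r)}$, and

$$\int_0^\infty p_r(x)\,dr=\frac{8x_1^2x_2^2}{\pi|x|^4}\le\frac2\pi.$$

On each of the three occupied quadrants, $u(t,\cdot)$ is $1$ or $1/2$ times an integral of $p_r$ over an interval whose endpoints are Lipschitz in $t$. This proves assertion 1.

**Step 2.** *Every superposition branches at the origin.*

Let $\eta\in\mathcal S$. Under $\eta$ we have $dY=b\,dt+dB$ for a Brownian motion $B$. If $Y$ is in $O_\pm$ at a rational time, its coordinates evolve, up to sign, as three-dimensional Bessel processes until it exits. These never hit zero, so it never exits.

Let $\tau_\pm$ be the entrance time of $O_\pm$. Since $Y_0\notin O_\pm$, a.s. $Y_t\in O_\pm$ exactly when $t>\tau_\pm$. Consequently,

$$\eta(\tau_\pm<t)=\mu_t(O_\pm)=\tfrac12(t\wedge1).\tag{3.1}$$

In $O_\pm$ the drift of $|Y|^2$ equals $6$. The second moments of $\mu_t$ are locally bounded, so Itô's formula gives

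$$\int_{O_\pm}|x|^2\,d\mu_2=\mathbb E_\eta\big[|Y_{\tau_\pm}|^2+6(2-\tau_\pm);\ \tau_\pm<2\big].$$

Computed from $V$, the left side is $3\,\mathbb E(2-T)$. By (3.1), the term $6(2-\tau_\pm)$ already contributes this amount. Hence $Y_{\tau_\pm}=0$ on $\{\tau_\pm<\infty\}$.

Exactly one of $\tau_+$ and $\tau_-$ is finite. Put $\tau=\tau_+\wedge\tau_-\le1$. The event $\{Y_2\in O_+\}=\{\tau_+<\tau_-\}$ belongs to $\mathcal G_\tau$. By (3.1), it has probability $1/2$ and is independent of $(\tau,Y_\tau)=(\tau,0)$. The strong Markov property therefore fails at $\tau$. ∎

## 4. Consequences and nonlinear Fokker–Planck equations

### 4.1 Fundamental solutions and semigroups

**Corollary 4.1.** *Assume $\mathbf H_{\le\mu}$ and either $\mathbf H_{\rm ex}$ or $\mathbf H_{\rm ell}$.*

1. *For every $(s,x)\in E$, the curve $(P^t_{s,x})_{t\ge s}$ is a probability solution starting from $\delta_x$. These kernels satisfy the Chapman–Kolmogorov equations at every point of $E$.*
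2. *The transition function $(p_t)$ of $X$ induces a strongly continuous contraction semigroup on $L^q(\bar\mu)$ for $1\le q<\infty$. Its generator on $L^1(\bar\mu)$ extends $\partial_t+L_t$ on $C_c^\infty(Z)$.*

*Proof.* The first assertion follows from (R2) and the Markov property. By (R3), $\bar\mu p_t\le\bar\mu$, which gives contractivity. Path continuity and dominated convergence give strong continuity on $C_c(Z)$, and hence on $L^q(\bar\mu)$. Finally, (R2) yields

$$p_tf-f=\int_0^tp_r(\partial_t+L)f\,dr,\qquad f\in C_c^\infty(Z).\qquad∎$$

### 4.2 McKean–Vlasov equations

Let $\mu$ be a probability solution of $\partial_t\mu_t=L^*_{t,\mu_t}\mu_t$. As in [BR], this means that $\mu$ solves (1.1) with the frozen coefficients $a(t,x,\mu_t)$ and $b(t,x,\mu_t)$, which are assumed Borel in $(t,x)$.

**Corollary 4.2.** *Suppose that the frozen equation satisfies $\mathbf H_{\le\mu}$ and either $\mathbf H_{\rm ex}$ or $\mathbf H_{\rm ell}$. Then*

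$$dY_t=b(t,Y_t,\operatorname{Law}(Y_t))\,dt+a^{1/2}(t,Y_t,\operatorname{Law}(Y_t))\,dB_t$$

*has a weak solution with marginals $\mu_t$ that is the spatial component of a conservative right process with continuous paths. In particular, this solution is strong Markov.*

*Proof.* Apply Theorem 2.6 or Theorem 2.7 to the frozen equation, and start the process from $\delta_0\otimes\mu_0$. ∎

### 4.3 Example: porous media equations

Consider

$$\partial_tu=\Delta\beta(x,u)-\operatorname{div}\big(D(x)\,g(u)\,u\big).$$

The frozen coefficients are $a=2\alpha I$, with $\alpha=\beta(x,u)/u$, and $b=D\,g(u)$.

**The non-degenerate case.** Let $\beta,D,g$ be Borel, with $D$ and $g$ bounded and $\alpha_0r\le\beta(x,r)\le\alpha_1r$ for $r\ge0$, where $\alpha_0>0$. Put $\alpha=\alpha_0$ where $u=0$. Then (2.1) and $\mathbf H_{\rm ell}$ hold.

Corollary 4.2 therefore applies to every probability solution having densities for $t>0$, with an arbitrary initial measure. The corresponding application in [BCR] requires, among other conditions, $\beta\in C^2$ and a bounded initial density.

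**The degenerate case.** Let $D=0$. Suppose that $u$ and $\alpha\ge0$ are bounded on each $[0,N]\times\mathbb R^d$, with $\alpha=0$ where $u=0$. This covers bounded solutions of $\partial_tu=\Delta u^m$, $m>1$. Condition (2.1) is clear, and $\mathbf H_{\rm ex}$ follows by the method of Brezis and Crandall [BC].

Indeed, let $\nu$ be as in $\mathbf H_{\rm ex}$ and let $w$ be the density of $\nu-\mu$. Then $|w|\le u$, so $w\in L^\infty(0,N;L^2)$ and $\partial_tw=\Delta(\alpha w)\in L^\infty(0,N;H^{-2})$. With $v=(1-\Delta)^{-1}w$, the Lions–Magenes lemma gives

$$\tfrac12\tfrac{d}{dt}\langle w,v\rangle=\langle\alpha w,v-w\rangle\le\tfrac14\|\alpha\|_\infty\|v\|_2^2\le\tfrac14\|\alpha\|_\infty\langle w,v\rangle.$$

Since $w(0)=0$, Gronwall's lemma yields $w=0$. So Corollary 4.2 applies here too.

## 5. Tools from the general theory

### 5.1 Quoted results

**(T1)** [Tr, Theorem 2.5]. A weakly continuous probability solution on a compact time interval, with $\iint(|a|+|b|)\,d\mu_t\,dt<\infty$, is the marginal curve of a solution of the martingale problem with continuous paths.

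**(T2)** [DM, IV.84]. Under the usual conditions, a non-evanescent optional set contains the graph of a stopping time that is finite with positive probability.

**(T3)** [DM, Chapter VI, §2]. Let $m$ be a finite measure on $[0,\infty)\times\Omega$ that charges no evanescent set. There is an adapted, right-continuous, integrable increasing process $A$, with $A_{0-}=0$, such that $m(H)=\mathbb E\int H\,dA$ for optional $H\ge0$. In $\mathbb E\int H\,dA$, any non-negative measurable $H$ may be replaced by its optional projection.

**(T4)** The following hold in Polish spaces [Kec].

- (a) A Borel subset of a product with $\sigma$-compact sections has a Borel projection and a Borel selector (18.18).
- (b) Disjoint analytic sets are separated by a Borel set (14.7). A map from a subset into a Polish space, measurable for the trace Borel $\sigma$-algebra, has a Borel extension (12.2).
- (c) Analytic sets are universally measurable (21.10), and analytic subsets of products have universally measurable selectors (18.1).
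- (d) If $H$ is an analytic subset of a product, then $\{(s,P):P(H_s)>0\}$ is analytic (29.26).

**(T5)** [Kel]; see also [BGMS]. Let $\eta$ be a probability measure on a Polish space $\Omega$. If a Borel set $\mathcal R\subset\Omega^2$ is null for every coupling of $\eta$ with itself, then $\mathcal R\subset(N\times\Omega)\cup(\Omega\times N)$ for some Borel $\eta$-null set $N$.

**(T6)** [Sh, §§7 and 20]. Consider a normal, right-continuous Markov process on a Borel subset of a Polish space, with Borel transition function. If it is strong Markov for its right-continuous natural filtration, then, after the usual augmentation, it is a right process.

### 5.2 An occupation estimate

A *$\lambda$-martingale* is a continuous $\mathbb R^d$-valued martingale $M$ with $M_0=0$ and $d\langle M\rangle_t=\alpha_t\,dt$, where $\lambda I\le\alpha_t\le\lambda^{-1}I$. Krylov's estimate and the support estimate state that

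$$\mathbb E\int_0^11_\Gamma(t,M_t)\,dt\le C|\Gamma|^{1/(d+1)},\tag{5.1}$$

$$\mathbb P\big(|M_t-y|<\tfrac14\big)\ge c_T>0\qquad(1\le t\le T,\ |y|\le T).\tag{5.2}$$

The constants depend only on $d$, $\lambda$ and, in (5.2), $T$. See [Kr2, Section 2]; for $d=1$, append an independent Brownian coordinate. We also use their scaled and conditional forms.

The next lemma belongs to the Krylov–Safonov theory [KS]. We include the usual covering argument.

**Lemma 5.1.** *There is $\kappa=\kappa(d,\lambda)>0$ such that*

$$G(\Gamma):=\mathbb E\int_0^\infty1_\Gamma(t,M_t)\,dt\ge\kappa$$

*for every $\lambda$-martingale $M$ and every Borel set $\Gamma\subset C_0=[1,2)\times[0,1)^d$ with $|\Gamma|\ge1/2$.*

*Proof.* Subdivide $C_0$ into dyadic boxes $C=[t,t+h^2)\times Q$, where $Q$ is a cube of side $h=2^{-n}$.

If $M_t$ lies within $h/4$ of the centre of $Q$, Doob's inequality bounds the conditional expected time spent in $C$ from below by $2c_0h^2$, with $c_0=c_0(d,\lambda)>0$. By (5.1), there is $\xi\in(0,1)$ such that the conditional expected time in $\Gamma\cap C$ is at least $c_0h^2$ whenever $|\Gamma\cap C|>\xi|C|$. Call such a box *dense*.

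Fix $m$ with $\theta:=m/((m+2)\xi)>1$. For a dense box $C$, (5.2) has two consequences.

- (a) $G(\Gamma)\ge c(h)>0$.
- (b) Let $C'=[t',t'+4h^2)\times Q'$ be the parent of $C$, and suppose that
$$S(C')=\big(t'-4(m+1)h^2,\ t'-4h^2\big)\times Q'$$
lies in positive times. Then $G(\Gamma\cap C')\ge c_1G(S(C'))$, with $c_1=c_1(d,\lambda)>0$.

For (b), condition at a time $r$ in the time interval of $S(C')$. This gives $G(\Gamma\cap C)\ge ch^2\,\mathbb P(M_r\in Q')$. Now average over $r$.

Let $\kappa(q)$ be the infimum of $G(\Gamma)$ over all $\lambda$-martingales and all Borel $\Gamma\subset C_0$ with $|\Gamma|\ge q$. By (a), $\kappa(q)>0$ for $q>\xi$.

Let $0<q\le\xi$ and $|\Gamma|\ge q$. Choose $h_0\in(0,1)$ with $4(m+1)h_0^2\le(\theta-1)q/2$. The maximal dense boxes cover $\Gamma$ up to a null set. If one of them has $h\ge h_0$, then (a) bounds $G(\Gamma)$ below by a constant $c_2(q)>0$.

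Otherwise, let $C_i'$ be the maximal boxes among their parents. These are disjoint and not dense, so $|\Gamma|\le\xi\sum_i|C_i'|$. Put $S=\bigcup_iS(C_i')$.

On a line parallel to the time axis, take a component of $S$ of length $\ell$. Extended forwards by $2\ell/m$, it covers the section of every $C_i'$ for which $S(C_i')$ meets that component. Hence

$$|S|\ge\frac m{m+2}\sum_i|C_i'|\ge\theta q.$$

Since $|S\setminus C_0|\le4(m+1)h_0^2$, we have $|S\cap C_0|\ge(1+\theta)q/2$. Summing (b) gives $G(\Gamma)\ge c_1G(S)$. Therefore

$$\kappa(q)\ge\min\Big\{c_2(q),\ c_1\,\kappa\big(\tfrac{1+\theta}2\,q\big)\Big\}.$$

Finitely many iterations give $\kappa(1/2)>0$. ∎
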